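\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{AN OBSTRUCTION TO THE EMBEDDING OF KERR\\ IN A SEVEN DIMENSIONAL BULK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A braneworld model treats space-time as a submanifold of a bulk, so the bulk must be large enough to hold a black hole. Five dimensions of constant curvature are known to be too few for Schwarzschild, and six flat dimensions too few for Kerr. Our main result is an obstruction in dimension seven. If the Weyl tensor of an Einstein space-time is of type D and purely magnetic at one point, then no neighbourhood of that point can be isometrically immersed in a seven dimensional Lorentzian space of constant curvature $\Lambda/3$. Hence no rotating Kerr black hole, taken down to its inner horizon, fits in seven dimensional Minkowski space, and no rotating Kerr--anti-de Sitter black hole fits in the AdS-7 of the same curvature radius. For Kerr with $|a|>\sqrt3\,m/2$ the exterior alone is excluded. We also decide when the Gauss equation can be solved at a point of type D, for every bulk curvature. This shows that our obstruction is the only one of its kind in dimension seven.
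\end{abstract}

\section{Introduction}

In braneworld gravity the observed universe is a four dimensional submanifold of a larger space, the bulk. The two geometries are tied together by the equations of Gauss, Codazzi and Ricci. When the bulk is fixed in advance, these equations restrict the gravitational fields that the brane can carry.

In the scenario of Randall and Sundrum the ground state of the bulk is five dimensional anti-de Sitter space, of curvature $K_0=-\kappa^2$, and a brane without matter has extrinsic curvature $\pm\kappa g$ \cite{RS}. Monte showed that no piece of the Schwarzschild space-time lies isometrically in this bulk \cite{Monte}, following work of Kasner, Szekeres and Collinson \cite{Kasner,Szekeres,Collinson}. For Schwarzschild the difficulty ends with one more dimension: the whole Kruskal manifold lies in six dimensional Minkowski space \cite{Fronsdal}. It is natural to ask how many dimensions are needed once the black hole rotates.

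Two extra dimensions have been studied at length. Yakupov and Agaoka found polynomial identities that the curvature must then satisfy \cite{Yakupov,Agaoka}; see also \cite{Barnes,DT2}. Vacuum solutions of type D in six flat dimensions were studied by Hodgkinson and Van den Bergh \cite{Hodgkinson,VdB}, and Kerr is not among them. Dunajski and Tod showed that Kerr does not lie in any conformally flat five dimensional bulk \cite{DT1}. In the other direction, Kerr has a local embedding in nine flat dimensions, due to Kuzeev, and Markov and Sheykin have recently embedded the whole region $r>0$ in twelve (see \cite{MS} for both). These embeddings use several time directions. The best lower bound that we know in the literature is seven.

In this paper we raise the lower bound to eight for a bulk with one time direction and curvature $\Lambda/3$, where $\Lambda$ is the cosmological constant of the brane. The obstruction is located on the hypersurface $r=\sqrt3\,|a\cos\theta|$, and it uses no symmetry of the embedding. It is proved in Section 2. In Section 3 we determine, at every point of type D, how many extra dimensions the Gauss equation requires. This recovers the five and six dimensional obstructions and shows the exact scope of the new one.

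\section{Embedding of Kerr in a Bulk-7D of Constant Curvature}

Let $g$ have signature $(-+++)$ and satisfy $R_{ab}=\Lambda g_{ab}$. Immersions are smooth, and a bulk is called Lorentzian if it has exactly one time direction. The Weyl tensor is of type D at a point if, in some orthonormal frame $e_0,\dots,e_3$, its only nonzero components, up to the index symmetries, are
\begin{equation}\label{weyl}
\begin{gathered}
C_{2323}=-C_{0101}=2\mu,\qquad C_{0202}=C_{0303}=-C_{1212}=-C_{1313}=\mu,\\
C_{0123}=2\nu,\qquad C_{0231}=C_{0312}=-\nu,
\end{gathered}
\end{equation}
with $\mu+i\nu\neq0$. Up to sign and complex conjugation, $\mu+i\nu$ is the Newman--Penrose scalar $\Psi_2$. The tensor is \emph{purely magnetic} if $\mu=0$.

\bigskip
\noindent{\bf Theorem 1:}

\medskip
{\it If the Weyl tensor is of type D and purely magnetic at a point, then no neighbourhood of that point can be isometrically immersed in a Lorentzian space of dimension at most seven and constant curvature $K_0=\Lambda/3$.

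In particular, consider a Kerr $(\Lambda=0)$ or Kerr--anti-de Sitter $(\Lambda<0)$ black hole with $a\neq0$. The region outside its inner horizon has no such immersion. If
\begin{equation}\label{spin}
2|a|(1-\Lambda a^2)>\sqrt3\,m,
\end{equation}
then its exterior has none.}

\bigskip
\noindent{\bf Proof:}

\medskip
We first locate the purely magnetic points of the black holes. Their metric is
\[
g=-\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\rho^2}{\Delta_r}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\]
where $m>0$, $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\Lambda a^2/3>0$ and
\[
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2mr,\qquad \Delta_\theta=1+\tfrac13\Lambda a^2\cos^2\theta .
\]
It is continued in the usual way through the horizons $r_-\le r_+$, the positive roots of $\Delta_r$. The Weyl tensor is of type D, and $\mu+i\nu=m(r-ia\cos\theta)^{-3}$ for a suitable orientation \cite{GP}. Thus
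\begin{equation}\label{kerr}
\mu=\frac{mr\,(r^2-3a^2\cos^2\theta)}{\rho^6},\qquad
\nu=\frac{ma\cos\theta\,(3r^2-a^2\cos^2\theta)}{\rho^6}.
\end{equation}
The points with $r=\sqrt3\,|a\cos\theta|>0$ are purely magnetic. On the axis they have $r=\sqrt3\,|a|$.

For $\Lambda\le0$ the function $\Delta_r/r$ is strictly convex on $r>0$ and increasing on $r\ge|a|$. Hence $r_-\le|a|$, and the region $r>r_-$ contains purely magnetic points. The exterior $r>r_+$ contains such points if $\Delta_r>0$ at $r=\sqrt3\,|a|$, which is (\ref{spin}). So the second assertion follows from the first.

\medskip
\noindent{\it The Gauss equation.}
Consider an immersion in a bulk of any constant curvature $K_0$. At a point of type D, let $V$ be the tangent space, $N$ the normal space and $b:V\times V\to N$ the extrinsic curvature. Put
\[
k=\Lambda/3-K_0,\qquad S_{abcd}=C_{abcd}+k\,(g_{ac}g_{bd}-g_{ad}g_{bc}).
\]
The Gauss equation is
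\begin{equation}\label{gauss}
S(X,Y,X',Y')=\la b(X,X'),b(Y,Y')\ra-\la b(X,Y'),b(Y,X')\ra .
\end{equation}
With
\[
A=k+2\mu,\qquad B=k-\mu,
\]
we have $S_{2323}=-S_{0101}=A$ and $S_{1212}=S_{1313}=-S_{0202}=-S_{0303}=B$. The other components of $S$ are those of $C$.

Let $V_1$ be the plane of $e_0,e_1$ and $V_2$ the plane of $e_2,e_3$, with area forms normalized by $[e_0,e_1]=[e_2,e_3]=1$. For arbitrary bases $x_1,x_2$ of $V_1$ and $y_1,y_2$ of $V_2$, write
\[
P_{ij}=b(x_i,x_j),\qquad M_{ij}=b(x_i,y_j),\qquad Q_{ij}=b(y_i,y_j),\qquad n=\nu\,[x_1,x_2][y_1,y_2].
\]
Let $\epsilon_{ij}$ be antisymmetric, with $\epsilon_{12}=1$. Then (\ref{gauss}) becomes
\begin{gather}
\la P_{11},P_{22}\ra-\la P_{12},P_{12}\ra=-A[x_1,x_2]^2,\qquad
\la Q_{11},Q_{22}\ra-\la Q_{12},Q_{12}\ra=A[y_1,y_2]^2,\label{G1}\\
\la P_{1i},M_{2j}\ra=\la P_{2i},M_{1j}\ra,\qquad
\la Q_{1j},M_{i2}\ra=\la Q_{2j},M_{i1}\ra,\label{G2}\\
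\la P_{ih},Q_{jl}\ra-\la M_{il},M_{hj}\ra=B\,g(x_i,x_h)\,g(y_j,y_l)+n\,\epsilon_{ih}\epsilon_{jl}.\label{G3}
\end{gather}
The one remaining component of (\ref{gauss}) follows from (\ref{G3}), by subtracting the cases $(i,h,j,l)=(1,2,1,2)$ and $(1,2,2,1)$:
\begin{equation}\label{G4}
\la M_{11},M_{22}\ra-\la M_{12},M_{21}\ra=2n .
\end{equation}

Under the hypotheses of the theorem, $A=B=0$, $n\neq0$ and $N$ is positive definite. Adding unused directions if necessary, we take $\dim N=3$. The linear map $V_1\otimes V_2\to N$, $x\otimes y\mapsto b(x,y)$, then has a nonzero tensor in its kernel. This tensor has rank one or two. In suitable bases it is $x_1\otimes y_1$ or $x_1\otimes y_2-x_2\otimes y_1$. So we may assume that
\[
(i)\quad M_{11}=0\qquad\qquad\text{or}\qquad\qquad (ii)\quad M_{12}=M_{21}.
\]

\medskip
\noindent{\it Case $(i)$.}
By (\ref{G4}), $\la M_{12},M_{21}\ra=-2n\neq0$. Equation (\ref{G3}) gives
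\begin{gather*}
\la P_{11},Q_{22}\ra=|M_{12}|^2>0,\qquad \la P_{22},Q_{11}\ra=|M_{21}|^2>0,\qquad \la P_{12},Q_{12}\ra=-n\neq0,\\
\la P_{11},Q_{11}\ra=\la P_{11},Q_{12}\ra=\la P_{12},Q_{11}\ra=0 .
\end{gather*}
Thus $P_{11}$ and $Q_{11}$ are nonzero. Since $P_{11}$ is orthogonal to $Q_{12}$ and $P_{12}$ is not, $P_{11}$ and $P_{12}$ span a plane. The vector $Q_{11}$ is normal to this plane. So is $M_{21}$, by the first equation (\ref{G2}) with $j=1$. As $\dim N=3$, $M_{21}$ is a multiple of $Q_{11}$. The second equation (\ref{G2}) with $i=j=1$ gives $\la Q_{11},M_{12}\ra=0$. Hence $\la M_{12},M_{21}\ra=0$, a contradiction.

\medskip
\noindent{\it Case $(ii)$.}
Let $Z$ be a three dimensional space with basis $z_{11}$, $z_{12}=z_{21}$, $z_{22}$. Give it the indefinite scalar product
\[
(z_{11},z_{22})=2,\qquad (z_{12},z_{12})=-1,
\]
all other products of basis vectors being zero. We regard $P,M,Q$ as linear maps $Z\to N$, with $Pz_{ij}=P_{ij}$ and so on, and denote adjoints by a star. For any two such maps $X,Y$,
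\[
\tr X^*Y=\tfrac12\la X_{11},Y_{22}\ra+\tfrac12\la X_{22},Y_{11}\ra-\la X_{12},Y_{12}\ra .
\]
The first equation (\ref{G2}) now reads
\begin{gather*}
\la P_{11},M_{12}\ra=\la P_{12},M_{11}\ra,\qquad \la P_{12},M_{22}\ra=\la P_{22},M_{12}\ra,\\
\la P_{11},M_{22}\ra=\la P_{12},M_{12}\ra=\la P_{22},M_{11}\ra .
\end{gather*}
It says that $P^*M$ is self-adjoint and has zero trace. The second says the same of $Q^*M$. With the help of (\ref{G4}), equation (\ref{G3}) becomes
$\la P_{ih},Q_{jl}\ra=\la M_{ih},M_{jl}\ra-n\,(z_{ih},z_{jl})$. Therefore
\begin{equation}\label{ops}
P^*M=M^*P,\qquad Q^*M=M^*Q,\qquad P^*Q=Q^*P=M^*M-nI .
\end{equation}
Using also (\ref{G1}) and (\ref{G4}), we obtain
\begin{equation}\label{traces}
\begin{gathered}
\tr P^*P=\tr Q^*Q=\tr P^*M=\tr Q^*M=0,\\
\tr M^*M=2n,\qquad \tr P^*Q=2n-3n=-n .
\end{gathered}
\end{equation}

We claim that $L=M+\tau P$ is invertible for small $\tau\neq0$. If $Mz=0$, then (\ref{ops}) gives $Q^*Pz=-nz$ and $M^*Pz=0$. So $P$ maps $\ker M$ injectively into $(\operatorname{im}M)^\perp$, and these two spaces have the same dimension. Write $Z=Z'\oplus\ker M$ and $N=\operatorname{im}M\oplus(\operatorname{im}M)^\perp$. In these splittings $L$ is block triangular. One diagonal block is a small perturbation of the isomorphism $M|_{Z'}$. The other is the isomorphism $\tau P|_{\ker M}$. This proves the claim.

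For $X,Y\in\{P,M,Q\}$, equation (\ref{ops}) gives $L^*X=X^*L$, and so
\[
XL^{-1}=(L^*)^{-1}X^*,\qquad (XL^{-1})(YL^{-1})=(L^*)^{-1}X^*Y\,L^{-1}=(YL^{-1})(XL^{-1}).
\]
Thus $PL^{-1}$, $ML^{-1}$ and $QL^{-1}$ are commuting self-adjoint operators on the Euclidean space $N$. Let $w_1,w_2,w_3$ be a common orthonormal eigenbasis, and put $s_i=L^{-1}w_i$. Each of $P,M,Q$ sends $s_i$ to a multiple of $w_i$. For $i\neq j$, the last equation (\ref{ops}) gives
\[
n\,(s_i,s_j)=\la Ms_i,Ms_j\ra-\la Ps_i,Qs_j\ra=0 .
\]
So the $s_i$ form an orthogonal basis of $Z$. Rescale them so that $(s_i,s_i)=\sigma_i=\pm1$. Both signs occur, because $Z$ is indefinite. Write
\[
Ps_i=p_iw_i,\qquad Ms_i=m_iw_i,\qquad Qs_i=q_iw_i .
\]
Then (\ref{ops}) gives
\begin{equation}\label{diag}
m_i^2-p_iq_i=n\sigma_i\qquad(i=1,2,3).
\end{equation}

Finally, equip $\mathbb R^3$ with the product $u\cdot v=\sum_i\sigma_iu_iv_i$, and consider the vectors $\mathbf p=(p_i)$, $\mathbf m=(m_i)$, $\mathbf q=(q_i)$. By (\ref{traces}), their only nonzero products are $\mathbf m\cdot\mathbf m=2n$ and $\mathbf p\cdot\mathbf q=-n$. They therefore form a basis, and every $u\in\mathbb R^3$ satisfies
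\[
2n\,u=(u\cdot\mathbf m)\,\mathbf m-2(u\cdot\mathbf q)\,\mathbf p-2(u\cdot\mathbf p)\,\mathbf q .
\]
Take for $u$ the $i$-th coordinate vector and read off the $i$-th component. The result is $2n\sigma_i=m_i^2-4p_iq_i$. Together with (\ref{diag}) this gives
\[
3m_i^2=2n\sigma_i\qquad(i=1,2,3).
\]
The left side is never negative, while the right side takes both signs. This contradiction completes the proof. $\triangle$

\section{The Number of Extra Dimensions Required by the Gauss Equation}

We now allow any bulk curvature, and we ask when (\ref{gauss}) can be solved at a given point.

\bigskip
\noindent{\bf Theorem 2:}

\medskip
{\it Let the Weyl tensor have the form {\rm(\ref{weyl})} at a point, and let $k=\Lambda/3-K_0$.

\smallskip
{\rm a)} If $N$ may have any signature, the least dimension of $N$ for which {\rm(\ref{gauss})} has a solution is
\[
1\ \text{ if }\nu=0,\ \mu=-2k;\qquad 2\ \text{ if }\nu=0,\ \mu\neq-2k;\qquad 3\ \text{ if }\nu\neq0 .
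\]

{\rm b)} There is a solution with $N$ positive definite of dimension three if and only if $(\mu,k)\neq(0,0)$. If $\mu=k=0$, there is one with $N$ positive definite of dimension four.}

\bigskip
The lower bounds in a) are not new in substance. They come from the identities of Yakupov and Agaoka \cite{Yakupov,Agaoka}, and we include a short derivation. For b) we need a lemma. Its method, which perturbs a large solution of the flat Gauss equation in an adapted basis, goes back to Berger, Bryant and Griffiths \cite{BBG}.

Given a splitting $V=\mathbb Rf\oplus U$ and a volume form on $U$, define two symmetric forms $E,F$ and an endomorphism $T$ of $U$ by
\begin{gather*}
E(X,Y)=S(f,X,f,Y),\qquad S(f,X,Y,Y')=\vol(TX,Y,Y'),\\
F(X,Y)=\tfrac12\big[E(TX,Y)+E(X,TY)\big].
\end{gather*}
The first Bianchi identity gives $\tr T=0$.

\bigskip
\noindent{\bf Lemma:}

\medskip
{\it Suppose that $E$ is nondegenerate and that $U=\mathbb Rs\oplus\Pi$, orthogonally for both $E$ and $F$, with $F(s,s)\neq0$ and $F|_\Pi$ nondegenerate. Suppose also that some $u\in\Pi$ has $F(u,u)=0$ and $E(u,u)\neq0$, and that $E$ is definite on the $E$-orthogonal complement of $u$ in $U$. Then {\rm(\ref{gauss})} has a solution with $N$ positive definite of dimension three.}

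\bigskip
\noindent{\bf Proof:}

\medskip
Choose a nonzero $u'\in\Pi$ that is $E$-orthogonal to $u$, and scale $s,u,u'$ to be $E$-unit vectors. From $\tr T=0$ we get $F(u',u')=-F(s,s)$. Since $F|_\Pi$ is nondegenerate, $F(u,u')\neq0$. Hence
\[
f_1=u,\qquad f_2=(s+u')/\sqrt2,\qquad f_3=(s-u')/\sqrt2
\]
is an $E$-orthonormal basis with $F(f_i,f_i)=0$ and $F(f_i,f_j)\neq0$ for $i\neq j$. Put $f_4=f$ and $\sigma_i=E(f_i,f_i)$. We may assume $\vol(f_1,f_2,f_3)=1$, since rescaling the volume form only rescales $F$. In the rest of this proof, components refer to the basis $f_1,\dots,f_4$.

For a cyclic permutation $(i,j,l)$ of $(1,2,3)$ we have $S_{4ijl}=\sigma_iF(f_i,f_i)=0$. So $S$ lies in the space $\mathcal L$ of curvature tensors that satisfy
\[
S_{4142}=S_{4143}=S_{4243}=0,\qquad S_{4123}=S_{4231}=S_{4312}=0 .
\]
The last three components always sum to zero, so $\mathcal L$ has codimension five.

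The $GL(V)$ orbit of $S$ is transverse to $\mathcal L$ at $S$. Indeed, the shear $f_i\mapsto f_i+\varepsilon f_j$ changes $S_{4i4j}$ at the rate $\sigma_j$ and leaves the other two components of the first group unchanged. The rotation $f_i\mapsto f_i+\varepsilon\sigma_jf_j$, $f_j\mapsto f_j-\varepsilon\sigma_if_i$ preserves $E$ and the volume to first order. It changes the $i$-th and $j$-th components of the second group at the nonzero rates $\pm2\sigma_i\sigma_jF(f_i,f_j)$. These variations span all five transverse directions.

Let $\gamma(b,b)$ be the right side of (\ref{gauss}), extended to a symmetric bilinear map. Let $\xi_1,\dots,\xi_4$ be the dual basis, let $w_1,w_2,w_3$ be orthonormal in $N$, and put
\[
b_0=\sum_{\alpha=1}^3\xi_\alpha\otimes\xi_\alpha\;w_\alpha .
\]
Then $\gamma(b_0,b_0)=0$. For $c=\sum_\alpha c^\alpha w_\alpha$, set $c^4=0$. If $h,i,j$ are distinct, the $hihj$ component of $2\gamma(b_0,c)$ is $c^h_{ij}$ and its $ijij$ component is $c^i_{jj}+c^j_{ii}$. Its components with four distinct indices vanish. So the image of $c\mapsto2\gamma(b_0,c)$ is exactly $\mathcal L$.

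It follows that
\[
\Phi(\tau,G,c)=2\gamma(b_0,c)+\tau\,\gamma(c,c)-G^*S,\qquad G\in GL(V),
\]
has a zero with $\tau=0$ and $G=I$, at which its derivative in $(G,c)$ is onto. By the implicit function theorem it has a zero with $\tau>0$. Then $b=\tau^{-1/2}b_0+\tau^{1/2}c$ satisfies $\gamma(b,b)=G^*S$, and $(G^{-1})^*b$ solves (\ref{gauss}). $\triangle$

\bigskip
\noindent{\bf Proof of Theorem 2:}

\medskip
\noindent{\it Lower bounds.}
Define an endomorphism $\hat S$ of $\Lambda^2V$ by
\[
\hat S(X\wedge Y)\wedge X'\wedge Y'=S(X,Y,X',Y')\;e_0\wedge e_1\wedge e_2\wedge e_3 .
\]
It preserves the planes spanned by $e_0\wedge e_i$ and $e_j\wedge e_l$, for $(i,j,l)$ cyclic. On them its eigenvalues are
\begin{equation}\label{spec}
2\nu\pm iA,\qquad -\nu\pm iB,\qquad -\nu\pm iB .
\end{equation}

Suppose $\dim N\le2$. After complexifying, $b$ is a pair of complex symmetric forms. If both are diagonal in a basis $f_1,\dots,f_4$, then $\hat S$ sends each $f_i\wedge f_j$ to a multiple of the complementary product $f_h\wedge f_l$. Its characteristic polynomial is then even. Simultaneously diagonalizable pairs are dense, so this polynomial is even for every pair. The real parts in (\ref{spec}) must therefore be symmetric about zero, which forces $\nu=0$.

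If $\dim N=1$, the single form $b$ is diagonalizable, and the same description shows that $\hat S^2$ is a multiple of the identity. Hence $A^2-B^2=3\mu(\mu+2k)$ vanishes. Since $\nu=0$, we have $\mu\neq0$, and so $\mu=-2k$.

The ``only if'' part of b) is what was shown in the proof of Theorem 1. It remains to construct solutions. Note that $\mu=k=0$ is equivalent to $A=B=0$. Below, the $w_\alpha$ are orthonormal spacelike normals.

\medskip
\noindent{\it Solutions for $\nu=0$.}
Take $b(e_i,e_j)=g_{ij}\eta_i$, with no sum. Equation (\ref{gauss}) requires $\la\eta_0,\eta_1\ra=\la\eta_2,\eta_3\ra=A$, and $\la\eta_i,\eta_j\ra=B$ for $i\le1$, $j\ge2$. We can take $\eta_0=\eta_1$ and $\eta_2=\eta_3$, with Gram matrix
$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$.
This needs at most two normals, and only one if $\mu=-2k$. They can be taken spacelike if $A\ge|B|$. If $A<|B|$, a solution with three spacelike normals is
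\[
\eta_{0,1}=\sqrt{|B|}\,w_1\pm\sqrt{|B|-A}\,w_2,\qquad
\eta_{2,3}=\operatorname{sgn}(B)\sqrt{|B|}\,w_1\pm\sqrt{|B|-A}\,w_3 .
\]
From now on $\nu\neq0$.

\medskip
\noindent{\it Solutions for $AB\neq0$.}
If $AB>0$, take $f=e_0$ and the basis $e_1,e_2,e_3$ of $U$. Then $E=-\diag(A,B,B)$ and $T=\nu\diag(2,-1,-1)$. If $AB<0$, take $f=e_1$ and the basis $e_0,e_2,e_3$. Then $E=\diag(-A,B,B)$ and $T=-\nu\diag(2,-1,-1)$. In both cases $E$ is definite, and $F$ is indefinite on the plane $\Pi$ of the first two basis vectors. The Lemma applies with $s=e_3$.

\medskip
\noindent{\it Solutions for $A=0$, $B\neq0$.}
Take $f=e_0+e_2$ and the basis $e_0,e_1,e_3$ of $U$. Then $Te_0=-\nu e_0$, $Te_1=-\nu e_1$ and $Te_3=Be_1+2\nu e_3$. On the vector $t_0e_0+t_1e_1+t_3e_3$ the two quadratic forms take the values
\begin{align*}
E&=-Bt_0^2+B(t_1^2-t_3^2)+6\nu\,t_1t_3,\\
F&=\nu Bt_0^2-\nu B(t_1^2-t_3^2)+(B^2+3\nu^2)\,t_1t_3 .
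\end{align*}
Let $s=e_0$ and let $\Pi$ be the plane $t_0=0$. On $\Pi$ the form $F$ has two real null lines, whose slopes have product $-1$. On these lines $E=(B^2+9\nu^2)\,t_1t_3/\nu$, so $E$ has opposite signs on them. Choose $u$ on the line where $E$ has the sign of $B$. Then $E$ has the sign of $-B$ on the whole complement of $u$, and the Lemma applies.

\medskip
\noindent{\it Solutions for $B=0$.}
Choose the bases $x_i,y_j$ so that $n=-1$. For real $\lambda$ and $q\neq0$, put
\begin{equation}\label{example}
\begin{gathered}
M_{11}=-M_{22}=w_1,\qquad M_{12}=M_{21}=w_2,\qquad Q_{11}=Q_{22}=qw_3,\qquad Q_{12}=0,\\
P_{11}=q^{-1}w_3+\lambda w_2,\qquad P_{22}=q^{-1}w_3-\lambda w_2,\qquad P_{12}=\lambda w_1 .
\end{gathered}
\end{equation}
Substitution verifies (\ref{G2}) and (\ref{G3}). Equation (\ref{G1}) becomes
\[
q^{-2}-2\lambda^2=-A[x_1,x_2]^2,\qquad q^2=A[y_1,y_2]^2,
\]
which is solvable if $A>0$. If $A<0$, exchange $V_1$ and $V_2$. For $B=0$ this preserves the form of (\ref{G1})--(\ref{G3}) and reverses the sign of $A$.

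If $A=0$, take $q=1$ and $\lambda^2=1/2$ in (\ref{example}), and replace $Q_{12}=0$ by $Q_{12}=w_4$. This is a solution with four spacelike normals, and b) is proved.

To finish a) we need three normals when $A=B=0$. Choose the bases so that $n=3/2$. Let $N$ have a basis $v_1,v_2,v_3$ whose only nonzero products are $\la v_1,v_3\ra=2$ and $\la v_2,v_2\ra=-1$. Then (\ref{G1})--(\ref{G3}) are satisfied by
\[
\begin{array}{lll}
M_{11}=v_1,& M_{12}=M_{21}=v_2,& M_{22}=v_3,\\[2pt]
P_{11}=v_3,& P_{12}=v_1,& P_{22}=-2v_2,\\[2pt]
Q_{11}=-\tfrac12v_2,\quad& Q_{12}=\tfrac14v_3,\quad& Q_{22}=-\tfrac12v_1 .
\end{array}
\]
This completes the proof. $\triangle$

\section{Comments}

The three obstructions can now be seen together. For Schwarzschild, $\mu=m/r^3$ is not constant on any open set. So Theorem 2a) excludes every five dimensional bulk of constant curvature, which contains the theorem of \cite{Monte}. For $a\neq0$, formula (\ref{kerr}) shows that $\nu\neq0$ on a dense set. So no open piece of a rotating black hole lies in a six dimensional bulk of constant curvature, whatever its signature. Theorem 1 is the further step to dimension seven. For $\Lambda=0$, the threshold (\ref{spin}) is the one at which Smarr found negative Gaussian curvature on the horizon \cite{Smarr}. The reason is that at the poles this curvature equals $2\mu$.

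The result also constrains the Kerr metric itself in an anti-de Sitter bulk. Suppose that $K_0=-\kappa^2$, and that the Randall--Sundrum condition $\la b,w\ra=\pm\kappa g$ holds for one unit normal $w$. This component of $b$ accounts for the term $k=\kappa^2$ in (\ref{gauss}). The other components must then solve (\ref{gauss}) with $k=0$, and at a purely magnetic point there must be at least four of them. Hence a Kerr brane that obeys this condition, and contains such a point, cannot lie in AdS-8.

The obstruction is stable under axisymmetric perturbations, stationary or not. On an axis of rotational symmetry the Weyl tensor is invariant under the rotation, so it vanishes or has the form (\ref{weyl}). Along the Kerr axis, $\mu$ changes sign at $r=\sqrt3\,|a|$ while $\nu\neq0$. Therefore every Einstein metric with the same rotational symmetry that is sufficiently $C^2$ close to Kerr near such a point also has a purely magnetic point of type D.

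There is a cosmological example too. In the Taub universe with NUT parameter $l\neq0$, one has $\mu+i\nu=(m+il)(t+il)^{-3}$, where $t$ runs between $t_\pm=m\pm\sqrt{m^2+l^2}$ \cite{GP}. Since $t_+t_-=-l^2$, the argument of $t+il$ varies by $\pi/2$. That of $\mu+i\nu$ thus varies by $3\pi/2$, and $\mu$ must vanish. So the Taub universe cannot be isometrically immersed in seven dimensional Minkowski space.

We end with the limits of the result. A vacuum Weyl tensor cannot be purely magnetic of type D on an open set (see \cite{Haddow}). Theorem 1 excludes every region that meets the purely magnetic hypersurface, but it says nothing about regions that avoid it. Nor does it cover a bulk with $K_0\neq\Lambda/3$, or with two or three time directions. Theorem 2 shows that the Gauss equation at a point cannot remove any of these restrictions. Its existence statements concern that equation alone and do not produce immersions. Since analytic space-times embed locally in ten dimensional Minkowski space \cite{Friedman}, the least Minkowski dimension for Kerr near a purely magnetic point is eight, nine or ten. We have not decided which.

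\end{document}
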